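\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title[Optimal growth for a nonlocal two-phase problem]{Optimal growth and vanishing orders for a nonlocal two-phase problem with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal growth at branching points for solutions of $-(-\Delta)^su=u_+^\gamma-u_-^\gamma$, for all $s,\gamma\in(0,1)$. The exponent is $2s/(1-\gamma)$, except on an explicit set of parameters, where it is strictly larger. We also prove strong unique continuation and find all the possible vanishing orders.
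\end{abstract}

\maketitle

\section{Introduction}

This paper describes the behaviour, near their zeros, of bounded solutions of the \textit{two-phase} equation
\begin{equation}\label{equation}
-(-\Delta)^su=u_+^\gamma-u_-^\gamma\quad\textrm{in}\ B_1\subset\R^n,
\end{equation}
where $n\ge1$ and $s,\gamma\in(0,1)$ are arbitrary. The equation is preserved by the scaling $r^{-\kappa}u(rx)$, with
$$
\kappa:=\frac{2s}{1-\gamma}.
$$
For $s=1$, it models diffusion with strong absorption, and solutions may vanish on open sets, the \textit{dead-cores}. The local theory goes back to Alt and Phillips \cite{AP86}; see \cite{T16} for the fully nonlinear one-phase case, and \cite{FS17,BSHS26} for two-phase problems.

The nonlocal equation \eqref{equation} was studied by dos Prazeres, Teymurazyan and Urbano. Their main result, \cite[Theorem 4.1]{PTU25}, is the estimate
\begin{equation}\label{introestimate}
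|u(x)|\le C\|u\|_{L^\infty(\R^n)}|x-x_0|^{\kappa}
\end{equation}
at points where $u$, $Du$ and $D^2u$ vanish, under the assumptions $\gamma<1/3$ and $s>1-\gamma/2$, which force $2<\kappa<3$. A remark in \cite{PTU25} also covers $\gamma<1/3$, $1/2<s<1-\gamma$, at points where $u$ and $Du$ vanish.

We remove all the restrictions on $s$ and $\gamma$, and we find the best exponent, which is not always $\kappa$. Let $\nu$ be the largest integer strictly smaller than $\kappa$, and call $x_0$ a branching point if $u(x)=o(|x-x_0|^\nu)$. This condition is necessary for \eqref{introestimate}, and in the ranges above it is the one used in \cite{PTU25}. Theorem \ref{main} shows that it is always sufficient. In particular, no logarithm is lost when $\kappa$ is an integer. Moreover, if
\begin{equation}\label{gap}
\textrm{the open interval }(\kappa-2s,\kappa)\textrm{ contains no integer},
\end{equation}
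then solutions are flatter than scaling predicts:
\begin{equation}\label{introgap}
|u(x)|\le C|x-x_0|^{\frac{\nu+1}{\gamma}},\qquad\frac{\nu+1}{\gamma}\ge\frac\kappa\gamma>\kappa.
\end{equation}
For instance, if $s=\gamma=1/2$, then $\kappa=2$, but $u$ vanishes at least to fourth order wherever $u$ and $Du$ vanish.

Both exponents are optimal. In fact, Theorems \ref{orders} and \ref{sharp} show that the set of vanishing orders of nontrivial solutions is \textit{exactly}
\begin{equation}\label{spectrum}
\{k\in\Z:\ 0<k<\kappa\}\ \cup\ \{\kappa\}\ \cup\ \left\{\frac m\gamma:\ m\in\Z,\ \frac m\gamma>\kappa\right\},
\end{equation}
with $\kappa$ removed when \eqref{gap} holds. It is known that $u$ and $(-\Delta)^su$ cannot both vanish on an open set unless $u\equiv0$ (see, for example, \cite{GSU20}), so \eqref{equation} has no dead-cores in the classical sense. We obtain that a nontrivial solution cannot even vanish to infinite order at one point, and that its zero set has dimension at most $n-1$.

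Several neighbouring problems have been treated before. For $\kappa\notin\Z$, estimate \eqref{introestimate}, with $1+\|u\|_{L^\infty(\R^n)}$ in place of $\|u\|_{L^\infty(\R^n)}$, is within reach of pointwise Schauder theory (\textit{cf.} \cite{CF85,LW21}). That theory gives neither the integer case nor \eqref{introgap}. For $\gamma=0$, Allen, Lindgren and Petrosyan \cite{ALP15} proved optimal growth and, for $s\le1/2$, the separation of the phases. Vanishing orders for linear and superlinear equations are classified in \cite{FF14,DO21} (see also \cite{DJ20}), and Danielli and Ognibene point out in \cite{DO21} that the sublinear case might behave differently. For sublinear terms of the \textit{opposite} sign, we refer to \cite{R18,ST18,To20}; there, Tortone \cite{To20} shows that the order never exceeds $\kappa$. Finally, Liu, Tian and Yang \cite{LTY26} have recently studied vanishing orders and expansions of planar harmonic functions under a sublinear Robin condition with the present sign. This corresponds to $n=1$ and $s=1/2$, and we claim no priority in that case.

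The proofs use the Caffarelli--Silvestre extension $U$ of $u$ and a monotonicity formula of Weiss type. At scales $r$ where $U$ is much larger than $r^\kappa$, it almost solves a Neumann problem, whose homogeneities are the integers $k\ge0$. Where $U$ is much smaller than $r^\kappa$, it almost solves a Dirichlet problem, whose homogeneities are the numbers $m+2s$. These two regimes produce the first and the last set in \eqref{spectrum}. When $\kappa$ is itself one of the homogeneities, we follow the projection of $U$ on the resonant space across scales, a device used for the unstable obstacle problem in \cite{ASW10}. In both regimes, its norm moves in the direction that excludes logarithmic corrections. Since we depend on the extension, our results do not cover the fully nonlinear operators of \cite[Section 6]{PTU25}.

\smallskip

Section \ref{s2} collects the preliminaries, and Section \ref{s3} deals with homogeneous solutions. The main theorem is proved in Section \ref{s4}. Unique continuation and the classification of the zeros follow in Section \ref{s5}, and Section \ref{s6} constructs solutions with each admissible order. Section \ref{s7} shows that the constant in \eqref{introestimate} is independent of $s$ in a range containing that of \cite[Theorem 4.1]{PTU25}.

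\medskip

\section{Notation and preliminary results}\label{s2}

Here we set up the extended problem, recall the facts we take from the literature, and prove the basic estimates.

\subsection{Notation}
We put
$$
f(t):=t_+^\gamma-t_-^\gamma,\quad p:=1+\gamma,\quad a:=1-2s,\quad \nu:=\lceil\kappa\rceil-1,\quad m_*:=\lfloor\gamma\kappa\rfloor+1.
$$
Since $\kappa-2s=\gamma\kappa$, we have $m_*=\nu+1$ if \eqref{gap} holds, and $m_*\le\nu$ otherwise. A constant is \textit{universal} if it depends only on $n$, $s$ and $\gamma$. The operator $(-\Delta)^s$ has symbol $|\xi|^{2s}$ and kernel $c_{n,s}|z|^{-n-2s}$.

Points of $\R^{n+1}$ are written $X=(x,y)$, and balls $B_r\subset\R^n$ are identified with $B_r\times\{0\}$. We set
$$
B_r^+:=\{|X|<r,\ y>0\},\qquad S_r^+:=\{|X|=r,\ y>0\},
$$
and $B_r^+(x_0):=(x_0,0)+B_r^+$. The Sobolev space with weight $y^a$ is $H^1_a$, and $L_aU:=\operatorname{div}(|y|^a\nabla U)$. The traces of $U,V,\dots$ on $\{y=0\}$ are $u,v,\dots$. Finally,
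$$
\langle U,V\rangle:=\int_{S_1^+}y^aUV,\qquad\|U\|:=\langle U,U\rangle^{1/2}.
$$

\subsection{Solutions and their extensions}
By a solution of \eqref{equation} we mean a viscosity solution $u\in L^\infty(\R^n)\cap C(B_1)$. By interior regularity (see \cite{FR24}), $u\in C^{2s+\eps}_{\rm loc}(B_1)$ for some $\eps>0$, and the equation holds pointwise.

\begin{definition}
Let $0<R\le\infty$, and let $U\in H^1_a(B_r^+)\cap C(\overline{B_r^+})$, for all $r<R$, satisfy $L_aU=0$ in $B_R^+$. We say that $U$ has flux $g\in L^\infty_{\rm loc}(B_R)$ if
$$
\int_{B_R^+}y^a\nabla U\cdot\nabla\phi=-\int_{B_R}g\phi,\quad\forall\phi\in C^1_c(B_R^+\cup B_R).
$$
For $0\le\lambda<\infty$, we write $U\in\cS_\lambda(R)$ if $U$ has flux $\lambda f(u)$. We write $U\in\cS_\infty(R)$ if $u=0$. Elements of $\cS_0$ and $\cS_\infty$ are called Neumann and Dirichlet solutions, respectively.
\end{definition}

If $u$ solves \eqref{equation}, its extension
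$$
U(x,y):=c\int_{\R^n}\frac{y^{2s}u(z)}{(|x-z|^2+y^2)^{\frac{n+2s}2}}\,dz,
$$
with the kernel normalized to have mass one, is bounded by $\|u\|_{L^\infty(\R^n)}$. By \cite{CS07}, it belongs to $\cS_{\lambda_s}(1)$, for a constant $\lambda_s>0$ depending only on $s$. We abbreviate $\cS:=\cS_{\lambda_s}$. Solutions of $L_aU=0$ are real analytic in $\{y>0\}$, so $U$ vanishes in a half-ball only if $u=0$ almost everywhere in $\R^n$.

The first part of the next statement is from \cite{FKS82}. For the second, see \cite[Proposition 2.6]{JLX14} and \cite[Lemma 4.5]{CaS14}.

\begin{theorem}\label{known}
There are $C>0$ and $\alpha\in(0,1)$, depending only on $n$ and $s$, with the following properties.
\begin{enumerate}[\rm(a)]
\item If $w\ge0$ is a weak subsolution of $L_a$ in a ball $\mathbb B\subset\R^{n+1}$, then $w^2\le C\int_{\mathbb B}|y|^aw^2/\int_{\mathbb B}|y|^a$ in the concentric ball of half the radius. Weak solutions are locally H\"older continuous.
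\item If $U$ has flux $g$ in $B_1^+$, then
$$
\|U\|_{C^\alpha(B_{1/2}^+)}\le C\big(\|U\|_{L^\infty(B_1^+)}+\|g\|_{L^\infty(B_1)}\big).
$$
If $g$ is locally H\"older continuous, then $y^a\partial_yU$ extends continuously to $B_1$, with boundary value $g$.
\end{enumerate}
\end{theorem}

In particular, $y^a\partial_yU$ is continuous up to $B_R$ if $U\in\cS_\lambda(R)$ and $\lambda<\infty$. For $U\in\cS_\lambda(R)$ and $r<R$, define
$$
h(r):=\|U(r\,\cdot)\|,\qquad D(r):=\int_{B_r^+}y^a|\nabla U|^2,\qquad G(r):=\lambda\int_{B_r}|u|^p,
$$
with $G:=0$ if $\lambda=\infty$. We write $h(U;r)$, and so on, when the function has to be specified. Testing the equation with $U$ gives
\begin{equation}\label{hprime}
\frac r2(h^2)'(r)=r^{2s-n}\int_{S_r^+}y^aU\partial_rU=r^{2s-n}\big(D(r)+G(r)\big).
\end{equation}
Thus $h$ is nondecreasing, and it is positive unless $U\equiv0$. The even reflection of $|U|$ is a subsolution, because $tf(t)\ge0$. Since $|y|^a\ge|y|$ for $|y|\le1$, Theorem \ref{known}(a) and scaling yield
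\begin{equation}\label{sup}
\sup_{B^+_{e^{-\tau}r}}|U|\le C\tau^{-\frac{n+2}2}h(r),\qquad0<\tau\le1,
\end{equation}
with $C$ independent of $\lambda$. We shall use the rescalings
$$
U_r:=r^{-\kappa}U(r\,\cdot),\qquad\omega(r):=\|U_r\|=r^{-\kappa}h(r),\qquad\widehat U_r:=U_r/\omega(r).
$$
If $0\not\equiv U\in\cS_\lambda(R)$, then $U_r\in\cS_\lambda(R/r)$, while
\begin{equation}\label{scaling}
\widehat U_r\in\cS_{\lambda'}(R/r),\qquad\lambda'=\lambda\,\omega(r)^{\gamma-1}.
\end{equation}

\subsection{Two linear problems}
The facts in this subsection are classical in nature (\textit{cf.} \cite{CF85,STT20}). For integers $k,m\ge0$, let $\cN_k$ be the space of homogeneous polynomials of degree $k$, even in $y$, annihilated by $L_a$. Let $\cD_m$ be the space of functions $y^{2s}Q$ annihilated by $L_a$ in $\{y>0\}$, where $Q$ is a homogeneous polynomial of degree $m$, even in $y$. The last condition amounts to $L_{2-a}Q=0$. Elements of $\cD_m$ have degree $m+2s$.

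For $b>-1$, a polynomial $\sum_jq_j(x)y^{2j}$ is annihilated by $L_b$ if and only if $(2j+2)(2j+1+b)q_{j+1}=-\Delta q_j$ for all $j$. Hence the maps
\begin{equation}\label{bijection}
\cN_k\ni\Phi\mapsto\Phi(\cdot,0),\qquad\cD_k\ni y^{2s}Q\mapsto Q(\cdot,0)
\end{equation}
are bijections onto the homogeneous polynomials of degree $k$ in $\R^n$. The spaces $\cN_k$ are mutually orthogonal, by Green's formula. Counting dimensions, $\cN_0\oplus\dots\oplus\cN_k$ restricts on $S_1^+$ to all the polynomials in $x$ of degree at most $k$. So the $\cN_k$ span a dense subspace of $L^2(S_1^+,y^a)$. The same argument, with the weight $y^{2-a}=y^{a+4s}$, applies to the $\cD_m$.

If $U$ has flux $g$, $\Phi\in\cN_k$ and $\Psi=y^{2s}Q\in\cD_m$, Green's formula gives
\begin{align}
\frac d{dr}\big\langle r^{-k}U(r\,\cdot),\Phi\big\rangle&=r^{-n-a-2k}\int_{B_r}g\,\Phi(x,0)\,dx,\label{greenN}\\
\frac d{dr}\big\langle r^{-m-2s}U(r\,\cdot),\Psi\big\rangle&=-2s\,r^{-n-a-2(m+2s)}\int_{B_r}u\,Q(x,0)\,dx,\label{greenD}
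\end{align}
and \eqref{greenD} also holds for Dirichlet solutions. Consequently, a Neumann (Dirichlet) solution $Z$ is a sum of homogeneous components $Z_d$, of degree $d$, taken from the spaces $\cN_k$ (respectively, $\cD_m$), and
\begin{equation}\label{parseval}
h(Z;r)^2=\sum_dr^{2d}\|Z_d\|^2.
\end{equation}
If $|Z|\le1$ in $B_1^+$ and $d'$ is one of the possible degrees, \eqref{parseval} and \eqref{sup} show that, in $B_1^+$,
\begin{equation}\label{taylor}
|Z_{d'}|\le C|X|^{d'},\qquad\Big|Z-\sum_{d<d'}Z_d\Big|\le C|X|^{d'},\qquad C=C(n,s,d').
\end{equation}
Also, let $\phi\in H^1_a(B_1^+)$, and let $\phi_k$ be its projection on $\cN_k$ with respect to $\langle\cdot,\cdot\rangle$. Since $\int_{B_1^+}y^a\nabla\phi\cdot\nabla\Phi=k\langle\phi,\Phi\rangle$ for $\Phi\in\cN_k$, we have, for every $N$,
\begin{equation}\label{bessel}
\int_{B_1^+}y^a|\nabla\phi|^2=\sum_{k\le N}k\|\phi_k\|^2+\int_{B_1^+}y^a\Big|\nabla\Big(\phi-\sum_{k\le N}\phi_k\Big)\Big|^2.
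\end{equation}

If $U$ has flux $g$ in $B_R^+$ and $r<R$, there are $Z^N\in\cS_0(r)$ and $Z^D\in\cS_\infty(r)$ such that
\begin{equation}\label{replacement}
|U-Z^N|\le\frac{r^{2s}}{2s}\sup_{B_r}|g|,\qquad|U-Z^D|\le\eta:=\sup_{B_r}|u|\quad\textrm{in}\ B_r^+.
\end{equation}
For the first, take $Z^N=U$ on $S_r^+$ and compare $U-Z^N$ with multiples of $r^{2s}-y^{2s}$. For the second, prescribe the values $(U-\eta)_+-(U+\eta)_-$ on $\partial B_r^+$ and use the maximum principle.

\begin{lemma}\label{expansion}
Let $U$ have flux $g$ in $B_1^+$, with $|U|\le A$, and let $\beta>0$.
\begin{enumerate}[\rm(a)]
\item If $\beta\notin\Z$ and $\sup_{B_r}|g|\le Ar^{\beta-2s}$ for all $r<1$, then $|U-T|\le CA|X|^\beta$ in $B_1^+$, for some $T\in\bigoplus_{k<\beta}\cN_k$.
\item If $\beta-2s\notin\Z$ and $\sup_{B_r}|u|\le Ar^\beta$ for all $r<1$, the same estimate holds for some $T\in\bigoplus_{m+2s<\beta}\cD_m$.
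\end{enumerate}
The constant $C$ depends only on $n$, $s$ and $\beta$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $r_j:=2^{-j}$, and let $Z^j$ be the Neumann solution, in case (a), or the Dirichlet solution, in case (b), given by \eqref{replacement} in $B_{r_j}^+$. Put $Z^0:=0$ and $Y^j:=Z^j-Z^{j-1}$, so that $|U-Z^j|+|Y^j|\le CAr_j^\beta$ in $B_{r_j}^+$. Let $T^j$ be the sum of the components of $Y^j$ of degree less than $\beta$, and let $d'$ be the first degree above $\beta$. By \eqref{taylor},
$$
|T^j|\le CA\sum_{d<\beta}r_j^{\beta-d}|X|^d\ \textrm{ in }B_1^+,\qquad|Y^j-T^j|\le CAr_j^{\beta-d'}|X|^{d'}\ \textrm{ in }B_{r_j}^+.
$$
So $T:=\sum_jT^j$ converges, and $|T|\le CA$ in $B_1^+$. If $r_{J+1}\le|X|<r_J$, each of the three terms in
$$
U-T=(U-Z^J)+\sum_{j\le J}(Y^j-T^j)-\sum_{j>J}T^j
$$
is bounded at $X$ by $CAr_J^\beta$.
\end{proof}

\subsection{Estimates independent of $\lambda$}
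Because $f$ is increasing, the flux is controlled by the solution, however large $\lambda$ may be.

\begin{lemma}\label{flux}
Let $U\in\cS_\lambda(R)$, with $0<\lambda<\infty$, and let $|x_0|+\rho<R$. Then, for every $q\in\R$,
$$
|\lambda f(u(x_0))-2sq|\le C\rho^{-2s}\sup_{B_\rho^+(x_0)}|U-qy^{2s}|,
$$
where $C$ depends only on $n$ and $s$.
\end{lemma}

\begin{proof}
Replacing $U$ by $\rho^{-2s}U((x_0,0)+\rho\,\cdot)$, we may assume $x_0=0$ and $\rho=1$. Take any $\eps>\sup_{B_1^+}|U-qy^{2s}|$. The function
$$
b:=|x|^2+y^{2s}+\frac n{1+a}(y^{2s}-y^2)
$$
satisfies $L_ab=0$ and $b\ge|X|^2$ in $B_1^+$, vanishes at the origin, and has a constant flux $C_0=C_0(n,s)$. Let $w:=U-qy^{2s}-2\eps b$. Then $w(0)>-\eps$, while $w<-\eps$ on $\overline{S_1^+}$. Therefore, the maximum of $w$ in $\overline{B_1^+}$ is attained at some $(x_1,0)$, with $|x_1|<1$. At this point, $u(x_1)\ge u(0)$ and $\lim_{y\to0}y^a\partial_yw\le0$. Hence,
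$$
\lambda f(u(0))\le\lambda f(u(x_1))\le2sq+2C_0\eps.
$$
The lower bound follows by considering $-U$ and $-q$.
\end{proof}

Two consequences, both with $q=0$, will be used repeatedly. By \eqref{sup},
\begin{equation}\label{fluxbound}
\sup_{B_{e^{-\tau}r}}\lambda|u|^\gamma\le C\tau^{-n-3}r^{-2s}h(r),\qquad0<\tau\le1.
\end{equation}
Taking $\rho=|x|$, we also see that, for $U\in\cS(1)$,
\begin{equation}\label{gain}
|U|\le A|X|^\beta\ \textrm{ in }B_1^+\quad\Longrightarrow\quad|u|\le C_\beta A^{\frac1\gamma}|x|^{\frac{\beta-2s}\gamma}\ \textrm{ in }B_{1/2}.
\end{equation}
Note that $(\beta-2s)/\gamma>\beta$ exactly when $\beta>\kappa$.

\begin{lemma}\label{compactness}
Let $V_j\in\cS_{\lambda_j}(R)$, with $\lambda_j\in(0,\infty)$ and $\lambda_j\to\lambda\in[0,\infty]$. Assume that $h(V_j;r)$ is bounded, for each $r<R$. Then a subsequence converges to some $V\in\cS_\lambda(R)$, in $C(\overline{B_r^+})\cap H^1_a(B_r^+)$, and $G(V_j;r)\to G(V;r)$, for each $r<R$.
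\end{lemma}

\begin{proof}
By \eqref{sup} and \eqref{fluxbound}, the functions $V_j$ and their fluxes are locally bounded, uniformly in $j$. Theorem \ref{known}(b) gives a locally uniformly convergent subsequence. Testing the equation of $V_i-V_j$ with $\zeta^2(V_i-V_j)$, for a cut-off $\zeta$, shows that it is a Cauchy sequence in $H^1_a(B_r^+)$. If $\lambda<\infty$, we pass to the limit in the equation. If $\lambda=\infty$, the bound on $\lambda_j|v_j|^\gamma$ implies that $v_j\to0$ and $\lambda_j|v_j|^p\to0$, locally uniformly.
\end{proof}

From now on, convergence of solutions is meant in the sense of this lemma.

\medskip

\section{Homogeneous solutions and a Liouville-type theorem}\label{s3}

For $U\in\cS_\lambda(R)$ and $\mu>0$, consider the energies
$$
W_\mu(r):=r^{-2\mu}\Big[r^{2s-n}\Big(D(r)+\frac2pG(r)\Big)-\mu h(r)^2\Big],\qquad W:=W_\kappa.
$$
They pass to the limit in Lemma \ref{compactness}, and
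$$
W(U_r;t)=W(U;rt),\qquad W(\widehat U_r;t)=\omega(r)^{-2}W(U;rt).
$$
From \eqref{hprime} and $p<2$, we get
\begin{equation}\label{omegaprime}
\frac r2(\omega^2)'(r)\le W(r).
\end{equation}
For Neumann and Dirichlet solutions, \eqref{hprime} and \eqref{parseval} give
\begin{equation}\label{linearW}
W_\mu(Z;r)=\sum_d(d-\mu)r^{2d-2\mu}\|Z_d\|^2.
\end{equation}
The next formula is of the type introduced by Weiss \cite{W99}; see \cite{ALP15,To20} for related fractional versions.

\begin{lemma}\label{weiss}
If $0<\lambda<\infty$ and $0<\mu\le\kappa$, then $W_\mu$ is nondecreasing. Moreover,
\begin{equation}\label{oscillation}
\|U_r-U_\rho\|^2\le\frac12\log\Big(\frac r\rho\Big)\big(W(r)-W(\rho)\big),\qquad0<\rho<r<R.
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $U$ is a local minimizer of $J:=D+\frac2pG$. The inner variations $U(X+t\zeta(|X|)X)$ give, for almost every $r$,
$$
rJ'(r)=(n-2s)D(r)+\frac{2n}pG(r)+2r\int_{S_r^+}y^a(\partial_rU)^2.
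$$
Combining this with \eqref{hprime}, we find
$$
W_\mu'(r)=2r\Big\|\frac d{dr}\big(r^{-\mu}U(r\,\cdot)\big)\Big\|^2+\frac{2(1-\gamma)(\kappa-\mu)}p\,r^{2s-n-2\mu-1}G(r).
$$
This proves the monotonicity, and \eqref{oscillation} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}\label{rigidity}
Let $V_j\in\cS_{\lambda_j}(4)$, with $\lambda_j\in(0,\infty)$. If $\|V_j\|$ is bounded and $W(V_j;2)-W(V_j;1)\to0$, then a subsequence converges in $B_2^+$ to a function which is homogeneous of degree $\kappa$.
\end{corollary}

\begin{proof}
By \eqref{oscillation}, $h(V_j;2)$ is bounded, so Lemma \ref{compactness} applies. Again by \eqref{oscillation}, the limit satisfies $X\cdot\nabla V=\kappa V$ for $1<|X|<2$. By analyticity, this identity holds in $B_2^+$.
\end{proof}

The following lemma handles the two resonant cases.

\begin{lemma}\label{resonance}
Let $V_j\in\cS_{\lambda_j}(2)$, with $\lambda_j\in(0,\infty)$, converge to a function $V\not\equiv0$ which is homogeneous of degree $\kappa$.
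\begin{enumerate}[\rm(a)]
\item If $\lambda_j\to0$, then $\kappa\in\Z$ and $V\in\cN_\kappa$. If $\Pi$ is the orthogonal projection on $\cN_\kappa$, then $\frac d{dt}\big|_{t=1}\|\Pi(V_j)_t\|^2>0$ for large $j$.
\item If $\lambda_j\to\infty$, then $\gamma\kappa\in\Z$ and $V\in\cD_{\gamma\kappa}$. If $\Pi$ is the orthogonal projection on $\cD_{\gamma\kappa}$, then $\frac d{dt}\big|_{t=1}\|\Pi(V_j)_t\|^2<0$ for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions about $V$ follow from \eqref{parseval}, and in both cases $\Pi V_j\to V$. In case (a), by \eqref{greenN}, the derivative equals $2\lambda_j\int_{B_1}f(v_j)\,\Pi V_j$. The integral tends to $\int_{B_1}|v|^p$, which is positive by \eqref{bijection}.

In case (b), write $V=y^{2s}Q$ and $\Pi V_j=y^{2s}Q_j$. By \eqref{greenD}, the derivative equals $-4s\int_{B_1}v_jQ_j(x,0)\,dx$. Lemma \ref{flux}, applied at $x\in B_1$ with $q=Q(x,0)$, gives
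$$
\limsup_{j\to\infty}\,\sup_{B_1}|\lambda_jf(v_j)-2sQ(\cdot,0)|\le C\rho\sup_{B_2^+}|\nabla Q|,
$$
for every $\rho<1/2$. So $\lambda_j^{1/\gamma}v_j\to f^{-1}(2sQ(\cdot,0))$ uniformly in $B_1$, and
\[
\lambda_j^{\frac1\gamma}\int_{B_1}v_jQ_j(x,0)\,dx\longrightarrow(2s)^{\frac1\gamma}\int_{B_1}|Q(x,0)|^{1+\frac1\gamma}\,dx>0.\qedhere
\]
\end{proof}

Let $\cK$ be the set of nonzero $V\in\cS(\infty)$ which are homogeneous of degree $\kappa$.

\begin{theorem}\label{liouville}
There is a universal $c_0>0$ such that $\|V\|$ and $\sup_{B_1}|v|$ belong to $[c_0,1/c_0]$, for all $V\in\cK$. If \eqref{gap} holds, then $\cK$ is empty.
\end{theorem}

\begin{proof}
Suppose that $V_j\in\cK$ and that $\|V_j\|$ tends to $0$ or to $\infty$. By \eqref{scaling} and Lemma \ref{compactness}, Lemma \ref{resonance} applies to a subsequence of $V_j/\|V_j\|$. This is impossible, since the derivatives in that lemma vanish for homogeneous functions. So $\|V\|$ is bounded above and below on $\cK$, and $\cK$ is compact. If some $V\in\cK$ had $v\equiv0$, it would be a homogeneous Neumann solution with zero trace, against \eqref{bijection}. The first assertion follows.

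Assume now \eqref{gap}, that is, $\nu+2s\le\kappa\le\nu+1$, and suppose $V\in\cK$. Consider the form
$$
\mathcal B(\phi,\psi):=\int_{B_1^+}y^a\nabla\phi\cdot\nabla\psi-\kappa\langle\phi,\psi\rangle.
$$
Since $\partial_rV=\kappa V$ on $S_1^+$, we have $\mathcal B(V,\psi)=-\lambda_s\int_{B_1}f(v)\psi$. Together with \eqref{linearW}, this gives, for $\Psi\in\cD_0\oplus\dots\oplus\cD_\nu$,
$$
\mathcal B(V,V)<0,\qquad\mathcal B(V,\Psi)=0,\qquad\mathcal B(\Psi,\Psi)\le0.
$$
As $\dim\cD_k=\dim\cN_k$, there is a pair $(t,\Psi)\ne(0,0)$ such that $\phi:=tV+\Psi$ is orthogonal to $\cN_0,\dots,\cN_\nu$. By \eqref{bessel} and $\kappa\le\nu+1$, we have $\mathcal B(\phi,\phi)\ge0$, with equality only if $\phi\in\cN_{\nu+1}$. On the other hand,
$$
\mathcal B(\phi,\phi)=t^2\mathcal B(V,V)+\mathcal B(\Psi,\Psi)\le0.
$$
Thus $t=0$ and $\Psi\in\cN_{\nu+1}$. Since $\Psi$ has zero trace, \eqref{bijection} forces $\Psi=0$, a contradiction.
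\end{proof}

We close the section with a three-spheres property for small solutions, in the manner of Simon \cite{Si83}.

\begin{lemma}\label{three}
Let $\mu>0$, with $\mu-2s\notin\Z$. There is $\eps_\mu>0$, depending only on $n$, $s$, $\gamma$ and $\mu$, such that the following hold whenever $0\not\equiv U\in\cS(1)$, $r<1/4$ and $\omega(2r)\le\eps_\mu$.
\begin{enumerate}[\rm(a)]
\item If $h(4r)\le2^\mu h(2r)$, then $h(2r)\le2^\mu h(r)$.
\item If $U_r$ is orthogonal to every $\cD_m$ with $m+2s<\mu$, then $h(2r)>2^\mu h(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of the statements fails along a sequence of solutions and radii with $\omega(2r)\to0$. By \eqref{scaling} and Lemma \ref{compactness}, the functions $\widehat U_{2r}$ subconverge to a Dirichlet solution $Z$, in $B_2^+$ in case (a) and in $B_1^+$ in case (b). Let $c_d:=\|Z_d\|^2$, and recall that no degree $d$ equals $\mu$. In case (a), \eqref{parseval} gives
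$$
\sum_dc_d=1,\qquad\sum_d4^{d-\mu}c_d\le1,\qquad\sum_d4^{\mu-d}c_d\le1,
$$
which contradicts $4^{d-\mu}+4^{\mu-d}>2$. In case (b), we get $\sum_dc_d\le1\le\sum_d4^{\mu-d}c_d$, with $c_d=0$ for $d<\mu$. This is impossible as well.
\end{proof}

\medskip

\section{Optimal regularity at branching points}\label{s4}

We can now state and prove the main theorem.

\begin{definition}
A point $x_0$ is a branching point of $u$ if $u(x)=o(|x-x_0|^\nu)$ as $x\to x_0$.
\end{definition}

\begin{theorem}\label{main}
Let $s,\gamma\in(0,1)$, let $u\in L^\infty(\R^n)$ be a viscosity solution of \eqref{equation}, and let $x_0\in B_{1/2}$ be a branching point of $u$. Then
\begin{equation}\label{main1}
|u(x)|\le C\|u\|_{L^\infty(\R^n)}|x-x_0|^{\frac{2s}{1-\gamma}},\quad\forall x\in B_{1/2}(x_0),
\end{equation}
with $C$ universal. If, in addition, \eqref{gap} holds and $\|u\|_{L^\infty(\R^n)}\le M$, then
\begin{equation}\label{main2}
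|u(x)|\le C_M\|u\|_{L^\infty(\R^n)}|x-x_0|^{\frac{m_*}\gamma},\quad\forall x\in B_{1/2}(x_0),
\end{equation}
with $C_M$ depending only on $n$, $s$, $\gamma$ and $M$. If $M$ is below a universal positive constant, \eqref{main2} holds without assuming \eqref{gap}.
\end{theorem}

The proof rests on a lemma, which describes branching points in terms of $W$, and on two propositions, one for each regime.

\begin{lemma}\label{dichotomy}
For $U\in\cS(R)$, exactly one of the following holds as $X\to0$.
\begin{enumerate}[\rm(a)]
\item $U=\Phi+O(|X|^{k+\eps})$, for some $0\le k\le\nu$, $\Phi\in\cN_k\setminus\{0\}$ and $\eps>0$.
\item $U=O(|X|^\beta)$, for every $\beta<\kappa$. In this case, put $k:=\kappa$.
\end{enumerate}
For $0<\mu\le\kappa$, we have $W_\mu\ge0$ in $(0,R)$ if and only if $\mu\le k$. In particular, the origin is a branching point of $u$ if and only if $W\ge0$ in $(0,R)$.
\end{lemma}

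\begin{proof}
Assume that (a) fails, and let $\bar\beta$ be the supremum of the exponents $\beta\in[0,\kappa)$ with $U=O(|X|^\beta)$. For such a $\beta$, the flux is $O(|x|^{\gamma\beta})$. So Lemma \ref{expansion}(a) applies with any positive non-integer exponent $\beta'\le2s+\gamma\beta$. Since $\beta'<\kappa$ and (a) fails, the polynomial $T$ is zero, and $U=O(|X|^{\beta'})$. Hence $\bar\beta\ge2s+\gamma\bar\beta$, that is, $\bar\beta=\kappa$.

If $\mu<k$, then $r^{-\mu}h(r)\to0$ as $r\to0$, so $W_\mu\ge0$ by monotonicity. Letting $\mu\nearrow k$ covers $\mu=k$. If $\mu>k$, we are in case (a). Then $r^{-k}U(r\,\cdot)$ belongs to $\cS_\lambda$, with $\lambda=\lambda_sr^{(1-\gamma)(\kappa-k)}\to0$, and converges to $\Phi$. Thus $r^{2\mu-2k}W_\mu(r)\to(k-\mu)\|\Phi\|^2<0$. Finally, by \eqref{bijection}, the origin is a branching point precisely in case (b).
\end{proof}

In the next two propositions, $U\in\cS(1)$ is bounded, the origin is a branching point of $u$, and $K:=\sup_{B_1^+}|U|$. Integrating \eqref{hprime} over $(1/2,1)$ gives $(D+G)(1/2)\le CK^2$. Therefore,
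\begin{equation}\label{Wbounds}
0\le W(r)\le CK^2,\qquad0<r\le1/2.
\end{equation}

\begin{proposition}\label{large}
There is a universal $C$ such that $|U|\le C(1+K)|X|^\kappa$ in $B_1^+$.
\end{proposition}

\begin{proof}
We claim that there is a universal $L$ with the following property: if $r\le1/4$ and $\omega(r)\ge L(1+K)$, then $\kappa\in\Z$ and
\begin{equation}\label{claim}
\|\Pi U_r\|\ge\frac12\omega(r),\qquad\frac d{dr}\|\Pi U_r\|^2>0,
\end{equation}
where $\Pi$ is the projection on $\cN_\kappa$. Otherwise, this fails for solutions $U^j$ and radii $r_j$ with $\omega(U^j;r_j)\ge j(1+K_j)$. The functions $V_j:=\widehat U^j_{r_j}$ lie in $\cS_{\lambda_j}(4)$, with $\lambda_j\to0$, and $\|V_j\|=1$. By \eqref{Wbounds}, $W(V_j;2)-W(V_j;1)\le Cj^{-2}$. Corollary \ref{rigidity} and Lemma \ref{resonance}(a) then show that $\kappa\in\Z$ and that \eqref{claim} holds along a subsequence. This proves the claim.

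Enlarging $L$, we may assume $\omega(1/4)<L(1+K)$. If $\kappa\notin\Z$, the claim says that $\omega<L(1+K)$ in $(0,1/4]$. Let $\kappa\in\Z$. As $\|\Pi U_r\|\le\omega(r)$, the function $r\mapsto\|\Pi U_r\|$ is increasing wherever it is at least $L(1+K)$. If it reached this value at some $r<1/4$, it would stay above it up to $r=1/4$, which is excluded. So $\|\Pi U_r\|<L(1+K)$, and \eqref{claim} gives $\omega\le2L(1+K)$ in $(0,1/4]$. We conclude by \eqref{sup}.
\end{proof}

It follows that, at a branching point, every sequence $U_{r_j}$ with $r_j\to0$ has a subsequence converging in the whole half-space. We call the limits \textit{blow-ups}. Since $W$ is monotone and nonnegative, $W(2r_j)-W(r_j)\to0$. By Corollary \ref{rigidity} and analyticity, every blow-up belongs to $\cK\cup\{0\}$.

\begin{proposition}\label{small}
There are universal constants $\eps_0\in(0,1)$ and $C$ such that, if $K\le\eps_0$, then $|U|\le CK|X|^{m_*+2s}$ in $B_1^+$.
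\end{proposition}

\begin{proof}
We may assume $U\not\equiv0$. Since $m_*+2s>\kappa$, we can fix $\mu$ with
\begin{equation}\label{mu}
\kappa<\mu<m_*+2s<\frac{\mu-2s}\gamma.
\end{equation}
By the definition of $m_*$, no number $m+2s$, with $m\in\Z$, lies in $(\kappa,\mu]$.

\medskip

\textsc{Step 1.} Let $\eps:=\min\{\eps_\mu,c_0/2\}$. We show that $\omega<\eps$ in $(0,1)$, if $\eps_0$ is small. This is clear in $[1/4,1)$, where $\omega\le CK$. If the assertion were false, there would be solutions $U^j$, with $K_j\to0$, and radii $r_j<1/4$ such that $\|U^j_{r_j}\|=\eps$. By \eqref{Wbounds} and Corollary \ref{rigidity}, a subsequence of $U^j_{r_j}$ would converge to an element of $\cK$ of norm $\eps<c_0$, against Theorem \ref{liouville}.

In particular, all the blow-ups of $U$ have norm less than $c_0$, so they vanish. Thus,
\begin{equation}\label{omegazero}
\omega(r)\longrightarrow0,\quad\textrm{as}\ r\to0.
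\end{equation}

\medskip

\textsc{Step 2.} We show that $h(2r)>2^\mu h(r)$ for all $r\le1/4$. Suppose instead that $h(2r_0)\le2^\mu h(r_0)$. By Step 1 and Lemma \ref{three}(a), the same inequality holds at all the radii $2^{-i}r_0$. As $h$ is monotone,
$$
h(tr)\le(4t)^\mu h(r),\qquad t\ge1,\quad tr\le r_0.
$$
Take any sequence $r_j\to0$. By \eqref{scaling} and \eqref{omegazero}, a subsequence of $\widehat U_{r_j}$ converges in the half-space to a Dirichlet solution $Z$, with $\|Z\|=1$ and $h(Z;t)\le(4t)^\mu$ for $t\ge1$. By \eqref{parseval}, all the components of $Z$ have degree at most $\mu$, hence at most $\kappa$. But $W(Z;1)\ge0$ by \eqref{Wbounds}, so \eqref{linearW} shows that $Z$ is homogeneous of degree $\kappa$.

Since the sequence was arbitrary, Lemma \ref{resonance}(b) implies that $\gamma\kappa\in\Z$ and that $\frac d{dr}\|\Pi U_r\|^2<0$ for all small $r$, where $\Pi$ is the projection on $\cD_{\gamma\kappa}$. This is impossible, because $\|\Pi U_r\|^2$ is nonnegative and tends to $0$ as $r\to0$, by \eqref{omegazero}.

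\medskip

\textsc{Step 3.} Step 2 and \eqref{sup} give $|U|\le CK|X|^\mu$ in $B_1^+$. As $K\le1$, \eqref{gain} yields $|u|\le CK|x|^{(\mu-2s)/\gamma}$ in $B_1$. In view of \eqref{mu}, we can apply Lemma \ref{expansion}(b) with some $\beta\in(m_*+2s,m_*+1+2s)$, and obtain $|U-T|\le CK|X|^\beta$. Since $U=O(|X|^\mu)$, the function $T$ has no component of degree less than $\mu$, so $T\in\cD_{m_*}$. Finally, $|T|\le CK$ in $B_1^+$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U\in\cS(1)$ be the extension of $2^\kappa u(x_0+\cdot/2)$, so that $K\le2^\kappa\|u\|_{L^\infty(\R^n)}$. If $K\le\eps_0$, Proposition \ref{small} and \eqref{gain} give \eqref{main2} with a universal constant, and hence also \eqref{main1}. (For $|x-x_0|\ge1/4$, both estimates are trivial.) If $K>\eps_0$, then $1+K\le CK$, and \eqref{main1} is Proposition \ref{large}.

It remains to prove \eqref{main2} when \eqref{gap} holds and $\eps_0<K\le2^\kappa M$. We claim that there is $\rho_M>0$, independent of $U$, such that
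\begin{equation}\label{entrance}
\sup_{B_1^+}|U_\rho|<\eps_0\quad\textrm{for some}\ \rho\in[\rho_M,1/2].
\end{equation}
If not, take $U^j$ violating \eqref{entrance} with $\rho_M=1/j$. A subsequence converges to some bounded $U^\infty\in\cS(1)$, with $W(U^\infty;\cdot)\ge0$. By Lemma \ref{dichotomy}, the origin is a branching point of its trace. Since $\cK$ is empty, all the blow-ups of $U^\infty$ vanish, and $\sup_{B_1^+}|U^\infty_\rho|<\eps_0$ for some $\rho\le1/2$. The same inequality then holds for $U^j$ with $j$ large, a contradiction.

Applying Proposition \ref{small} to the function $U_\rho$ in \eqref{entrance}, we get $|U|\le C_M|X|^{m_*+2s}$ in $B_1^+$. Now \eqref{gain} and $K>\eps_0$ give \eqref{main2}.
\end{proof}

If $2s+\gamma\le1$, then $\kappa\le1$, $\nu=0$, and \eqref{gap} holds. So every zero is a branching point, and we obtain the following.

\begin{corollary}
If $2s+\gamma\le1$ and $u$ solves \eqref{equation}, with $\|u\|_{L^\infty(\R^n)}\le M$, then $|u(x)|\le C_M|x-x_0|^{1/\gamma}$ in $B_{1/2}(x_0)$, for every zero $x_0\in B_{1/2}$ of $u$.
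\end{corollary}

\begin{remark}
Condition \eqref{gap} says that $k+2s\le\kappa\le k+1$ for some integer $k\ge0$. It never holds for $s>1/2$. For $s=1/2$, it holds exactly when $\kappa\in\Z$. For each $s<1/2$, it holds on infinitely many intervals of values of $\gamma$.
\end{remark}

\medskip

\section{Unique continuation and further consequences}\label{s5}

We turn to the exact order of vanishing. The first task is to show that it is finite. The monotonicity formula does not help here, since $W_\mu'$ contains a negative term for $\mu>\kappa$. Instead, we compare $U$ with Dirichlet solutions on very thin annuli.

\begin{proposition}\label{sucp}
If $U\in\cS(1)$ and $U=O(|X|^\beta)$ as $X\to0$, for every $\beta>0$, then $U\equiv0$.
\end{proposition}

\begin{proof}
Suppose $U\not\equiv0$, so that $h>0$. For large $i$, choose $\rho_i$ with $h(\rho_i)=2^{-i}$. Then $\rho_i\searrow0$, so $\sum_i\log(\rho_i/\rho_{i+1})=\infty$, and there are arbitrarily large $i$ with $\log(\rho_i/\rho_{i+1})\ge2i^{-2}$. For such an $i$, and for $j\ge0$, set
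$$
\tau:=i^{-2},\qquad r_j:=e^{-j\tau}\rho_i,\qquad h_j:=h(r_j),\qquad q_j:=\frac{h_{j+1}}{h_j}\in(0,1].
$$
Since $r_2\ge\rho_{i+1}$, we have $q_0,q_1\ge1/2$. With $\sigma:=(1-\gamma)/\gamma$ and $\ell:=(n+3)/\gamma$, estimate \eqref{fluxbound} reads
$$
\sup_{B_{r_{j+1}}}|u|\le C\delta_jh_j,\qquad\delta_j:=\tau^{-\ell}\omega(r_j)^\sigma.
$$
By hypothesis, $\omega(r)\le r\,h(r)^{1/2}$ for small $r$. Therefore,
\begin{equation}\label{errors}
\sum_{j\ge0}\delta_j\le C\tau^{-\ell-1}h_0^{\sigma/2}=Ci^{2\ell+2}2^{-i\sigma/2},
\end{equation}
which is as small as we wish if $i$ is large.

Let $Z$ be the Dirichlet solution in $B^+_{r_{j+1}}$ given by \eqref{replacement}. Then $|h(Z;r)-h(r)|\le C\delta_jh_j$ for $r\le r_{j+1}$, where $h(Z;r_{j+1})$ is understood as a limit from the left. By \eqref{parseval} and the Cauchy--Schwarz inequality,
$$
h(Z;r_{j+2})^2\le h(Z;r_{j+1})\,h(Z;r_{j+3}).
$$
If $q_j,q_{j+1}\ge1/4$, then $h_j\le4h_{j+1}\le16h_{j+2}$, and division by $h_{j+1}h_{j+2}$ gives
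$$
q_{j+1}(1-C\delta_j)^2\le(1+C\delta_j)(q_{j+2}+C\delta_j).
$$
Hence $q_{j+2}\ge q_{j+1}-C_1\delta_j$, with $C_1$ universal. By \eqref{errors}, we can fix $i$ so that $C_1\sum_j\delta_j\le1/4$. By induction, $q_j\ge1/4$ for all $j$. But then $h(r_j)\ge h_0(r_j/r_0)^{(\log4)/\tau}$ for all $j$, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{orders}
Let $s,\gamma\in(0,1)$, let $u$ be a solution of \eqref{equation} which is not zero in $L^\infty(\R^n)$, and let $x_0\in B_1$. Then exactly one of the following alternatives holds, where $P$ is a nonzero homogeneous polynomial and $\eps>0$.
\begin{enumerate}[\rm(i)]
\item $u(x_0+x)=P(x)+O(|x|^{k+\eps})$, with $k=\deg P<\kappa$.
\item $C^{-1}r^\kappa\le\sup_{B_r(x_0)}|u|\le Cr^\kappa$ for all small $r$, with $C$ universal.
\item $f(u(x_0+x))=P(x)+O(|x|^{m+\eps})$, with $m=\deg P>\gamma\kappa$.
\end{enumerate}
Accordingly, $\sup_{B_r(x_0)}|u|$ is comparable to $r^k$, $r^\kappa$ or $r^{m/\gamma}$, as $r\to0$. If \eqref{gap} holds, alternative {\rm(ii)} does not occur.
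\end{theorem}

\begin{proof}
We prove the statement at the origin, for the trace of any nonzero $U\in\cS(R)$. After rescaling, $U$ is bounded and $R=1$. If the origin is not a branching point, Lemma \ref{dichotomy} gives (i). If it is a branching point and all the blow-ups belong to $\cK$, Theorem \ref{liouville} gives (ii), and shows that \eqref{gap} fails.

In the remaining case, some blow-up vanishes, and Proposition \ref{small} applies to $U_r$ for some $r$. Together with Proposition \ref{sucp}, this shows that
$$
\bar\beta:=\sup\{\beta:\ U=O(|X|^\beta)\}\in(\kappa,\infty).
$$
Since $(\bar\beta-2s)/\gamma>\bar\beta$, \eqref{gain} gives $u=O(|x|^\beta)$ for some $\beta>\bar\beta$ with $\beta-2s\notin\Z$. By Lemma \ref{expansion}(b), $U=T+O(|X|^\beta)$. By the definition of $\bar\beta$, we have $T\ne0$, and its lowest component has degree $\bar\beta$. Thus $\bar\beta=m+2s$ for an integer $m>\gamma\kappa$, and
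\begin{equation}\label{Uexpansion}
U=y^{2s}Q+O(|X|^{m+2s+3\eps}),\qquad y^{2s}Q\in\cD_m\setminus\{0\},
\end{equation}
for some $\eps>0$. We apply Lemma \ref{flux} at $x$, with $q=Q(x,0)$ and $\rho=|x|^{1+\eps}$, to get
$$
|\lambda_sf(u(x))-2sQ(x,0)|\le C\rho|x|^{m-1}+C\rho^{-2s}|x|^{m+2s+3\eps}\le C|x|^{m+\eps}.
$$
By \eqref{bijection}, this is (iii).
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{orders}, the set $\{u=0\}\cap B_1$ has Hausdorff dimension at most $n-1$.
\end{corollary}

\begin{proof}
We use Federer's dimension reduction (see \cite{Si83b}). Let $\alpha>n-1$, and suppose that the trace of a nonzero $U\in\cS(R)$ has a zero set of positive $\cH^\alpha$ measure. At $\cH^\alpha$-almost every point $x_0$ of this set, its upper density with respect to the content $\cH^\alpha_\infty$ is positive. The content of the zero set in $\overline{B_1}$ is upper semicontinuous under uniform convergence. Hence, if $\theta$ is the vanishing order at $x_0$, some limit of $r^{-\theta}u(x_0+r\,\cdot)$ has a zero set of positive $\cH^\alpha$ measure. In cases (i) and (iii), the limit is $P$ or $f^{-1}(P)$, for which this is false. So we are in case (ii), and there is a blow-up $V\in\cK$ with $\cH^\alpha(\{v=0\})>0$.

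Suppose that $V$ is invariant under translations along a proper subspace $L\subset\R^n$, initially $L=\{0\}$. As $\cH^\alpha(L)=0$, we can repeat the argument for $V$ at a point $x_1\notin L$. Because $V$ is homogeneous, the new blow-up is invariant along $L\oplus\R x_1$. After $n$ steps, we obtain an element of $\cK$ whose trace is constant, hence zero. This contradicts Theorem \ref{liouville}.
\end{proof}

\medskip

\section{Sharpness}\label{s6}

Homogeneous solutions are unbounded, and truncating them changes the equation. We therefore produce examples indirectly, using the fact that \eqref{equation} is odd in $u$.

\begin{theorem}\label{sharp}
Let $\theta$ belong to the set \eqref{spectrum}, with $\theta\ne\kappa$ if \eqref{gap} holds. Then \eqref{equation} has a bounded solution whose vanishing order at the origin is $\theta$. In particular, the exponent in \eqref{main1} is optimal when \eqref{gap} fails, and the one in \eqref{main2} is optimal when \eqref{gap} holds.
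\end{theorem}

\begin{proof}
For $\varphi\in C_c(\R^n)$, let $|\varphi|_\infty$ be its supremum norm and $\overline\varphi$ its extension. Let $u^\varphi\in C(\R^n)$ be the solution of \eqref{equation} equal to $\varphi$ outside $B_1$, and $U^\varphi$ its extension. Existence follows from Schauder's fixed point theorem, applied with the Green operator of the ball, since $f$ is sublinear. As $f$ is increasing, the comparison principle gives uniqueness and $|u^\varphi-u^\psi|_\infty\le|\varphi-\psi|_\infty$. So $\varphi\mapsto U^\varphi$ is odd and continuous, and by Lemma \ref{compactness} the energies $W_\mu(U^\varphi;r)$ are continuous in $\varphi$.

We use the Borsuk--Ulam theorem in the following form. If $\Omega$ is a bounded, open, symmetric neighbourhood of $0$ in a finite-dimensional space $E$, then every odd continuous map from $E$ to a space of smaller dimension has a zero on $\partial\Omega$. Let $N_k$ be the dimension of the space of polynomials in $\R^n$ of degree at most $k$.

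\medskip

\textsc{Step 1: large data.} Let $0\le k\le\nu$ and $\mu_k:=\min\{k+1,\kappa\}$. By \cite[Theorem 1.1]{DSV17}, every polynomial is a limit in $C^k(B_1)$ of functions in $C_c(\R^n)$ that are $s$-harmonic in $B_1$. So there is an $N_k$-dimensional space $E_k$ of such functions, on which the Taylor polynomial of degree $k$ at the origin defines an injective map. If $\varphi\in E_k$ and $|\varphi|_\infty=1$, then $\overline\varphi$ is a Neumann solution in $B_1^+$ with a nonzero component of degree at most $k$. By \eqref{linearW}, there is $\rho_0\in(0,1/2)$, independent of $\varphi$, such that
$$
\rho_0^{2\mu_k}W_{\mu_k}(\overline\varphi;\rho_0)\le-c\rho_0^{2k}+C\rho_0^{2k+2}<0.
$$
For any $\varphi\in E_k$, the function $u^\varphi-\varphi$ vanishes outside $B_1$, and its fractional Laplacian is bounded in $B_1$ by $|\varphi|_\infty^\gamma$. Thus,
\begin{equation}\label{closeness}
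|U^\varphi-\overline\varphi|\le C|\varphi|_\infty^\gamma.
\end{equation}
Applying Lemma \ref{compactness} to $U^\varphi/|\varphi|_\infty$, as $|\varphi|_\infty\to\infty$, we find $M$ such that
\begin{equation}\label{negative}
W_{\mu_k}(U^\varphi;\rho_0)<0,\qquad\varphi\in E_k,\quad|\varphi|_\infty\ge M.
\end{equation}

\medskip

\textsc{Step 2: $\theta=k\in\{1,\dots,\nu\}$.} Since $N_{k-1}<N_k$, for each $r\in(0,1)$ there is $\varphi\in E_k$, with $|\varphi|_\infty=M$, such that $U^\varphi_r$ is orthogonal to $\cN_0,\dots,\cN_{k-1}$. By \eqref{bessel}, $W_k(U^\varphi;r)\ge0$, and so $W_k\ge0$ in $[r,1)$. Letting $r\to0$ along a subsequence, we obtain $\varphi$ with $|\varphi|_\infty=M$ and $W_k\ge0$ in $(0,1)$. By \eqref{negative} and Lemma \ref{dichotomy}, $u^\varphi$ vanishes to order exactly $k$.

\medskip

\textsc{Step 3: $\theta=\kappa$.} Here $m_*\le\nu$. Fix $\mu\in(\kappa,m_*+2s)$, and use Step 1 with $k=\nu$, so that $\mu_k=\kappa$. For $r<\rho_0/2$, let
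$$
\Omega:=\{\varphi\in E_\nu:\ \omega(U^\varphi;2r)<\eps_\mu\}.
$$
This set is bounded, by \eqref{closeness} and because $h(\overline\varphi;2r)$ is a norm on $E_\nu$. Since $N_{m_*-1}<N_\nu$, there is $\varphi\in\partial\Omega$ such that $U^\varphi_r$ is orthogonal to $\cD_0,\dots,\cD_{m_*-1}$. Then $\omega(2r)=\eps_\mu$, and $\omega(r)<2^{\kappa-\mu}\eps_\mu$ by Lemma \ref{three}(b). Integrating \eqref{omegaprime}, we get
$$
W(2r)\log2\ge\int_r^{2r}W(t)\,\frac{dt}t\ge\frac12\big(1-4^{\kappa-\mu}\big)\eps_\mu^2.
$$
So $W\ge c>0$ in $[2r,1)$, with $c$ independent of $r$, and \eqref{negative} forces $|\varphi|_\infty<M$. Letting $r\to0$ along a subsequence, we obtain a solution with $W\ge c$ in $(0,1)$. The origin is then a branching point, and no blow-up vanishes. This is alternative (ii) of Theorem \ref{orders}.

\medskip

\textsc{Step 4: small data.} Fix $m\ge m_*$, and put $\mu':=m+2s+1/2$. If $\varphi\in C_c(\R^n\setminus\overline{B_1})$, then $\overline\varphi$ is a Dirichlet solution in $B_1^+$. Near the origin, $\overline\varphi=y^{2s}Y$, with $Y$ smooth and
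$$
Y(x,0)=c\int_{\R^n}\varphi(z)|x-z|^{-n-2s}\,dz.
$$
As $\varphi$ varies, the Taylor polynomial of degree $m$ of $Y(\cdot,0)$ at the origin takes every possible value. Otherwise, a nonzero differential operator with constant coefficients would annihilate $|z|^{-n-2s}$ for $|z|>1$, hence for $z\ne0$. Away from the origin, this kernel is a nonzero multiple of the Fourier transform of $|\xi|^{2s}$. So $\pi(\xi)|\xi|^{2s}$ would be a polynomial for some polynomial $\pi\ne0$, which is impossible for $0<s<1$.

We can thus choose an $N_m$-dimensional space $E\subset C_c(\R^n\setminus\overline{B_1})$ such that $\overline\varphi$ has a nonzero component of degree at most $m+2s$, for all $\varphi\in E\setminus\{0\}$. By \eqref{parseval}, there is a dyadic radius $\rho_1\le1/4$ with $h(\overline\varphi;2\rho_1)<2^{\mu'}h(\overline\varphi;\rho_1)$ for all such $\varphi$. By Lemma \ref{flux}, $u^\varphi/|\varphi|_\infty\to0$ locally uniformly in $B_1$ as $|\varphi|_\infty\to0$. By dominated convergence, $(U^\varphi-\overline\varphi)/|\varphi|_\infty\to0$ pointwise and boundedly in $\{y>0\}$. Since the unit sphere of $E$ is compact, there is $\delta>0$ such that
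\begin{equation}\label{doubling}
h(U^\varphi;2\rho_1)\le2^{\mu'}h(U^\varphi;\rho_1),\qquad\varphi\in E,\quad|\varphi|_\infty\le\delta.
\end{equation}

\medskip

\textsc{Step 5: $\theta=m/\gamma$.} Fix $\mu$ with $\max\{\kappa,m-1+2s\}<\mu<m+2s$, and let
$$
\eps:=\min\{\eps_\mu,\eps_{\mu'}\},\qquad A_i(\varphi):=2^{i\mu}h(U^\varphi;2^{-i})\ge\omega(U^\varphi;2^{-i}).
$$
Decrease $\delta$ so that $A_1(\varphi)<\eps$ whenever $|\varphi|_\infty\le\delta$. For $J\ge3$, let
$$
\Omega:=\{\varphi\in E:\ |\varphi|_\infty<\delta,\ A_i(\varphi)<\eps\ \textrm{ for }1\le i\le J\}.
$$
There is $\varphi\in\partial\Omega$ such that $U^\varphi_{2^{-J}}$ is orthogonal to $\cD_0,\dots,\cD_{m-1}$. Lemma \ref{three}(b) gives $A_J<A_{J-1}$. The contrapositive of Lemma \ref{three}(a) then gives, successively,
$$
A_J<A_{J-1}<\dots<A_1<\eps.
$$
As $\varphi\in\partial\Omega$, we must have $|\varphi|_\infty=\delta$. Letting $J\to\infty$ along a subsequence, we obtain $\varphi$ with $|\varphi|_\infty=\delta$ and $A_i(\varphi)\le\eps$ for all $i\ge1$. By \eqref{doubling} and Lemma \ref{three}(a), applied with $\mu'$, there is $c>0$ such that
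$$
c\,2^{-i\mu'}\le h(U^\varphi;2^{-i})\le\eps\,2^{-i\mu},\qquad i\ge1.
$$
Since $\mu>\kappa$, we are in alternative (iii) of Theorem \ref{orders}, and the degree of the leading term in \eqref{Uexpansion} lies in $[\mu,\mu']$. This degree can only be $m+2s$, so $u^\varphi$ vanishes to order $m/\gamma$.
\end{proof}

\begin{remark}
If one only assumes $u(x)=o(|x-x_0|^2)$, as in \cite[Theorem 4.1]{PTU25}, then \eqref{main1} holds for all solutions if and only if $\kappa\le3$. This follows from Theorem \ref{main}, and from Theorem \ref{sharp} with $\theta=3$.
\end{remark}

\medskip

\section{Dependence on the order of the operator}\label{s7}

The constants of Section \ref{s4} come from compactness and may depend on $s$, whereas the constant in \cite[Theorem 4.1]{PTU25} does not. The next result recovers this uniformity. If $\gamma<1/3$ and $s>1-\gamma/2$, all its hypotheses hold with $\delta$ depending only on $\gamma$.

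\begin{proposition}
In the setting of Theorem \ref{main}, assume that $s\ge\delta$ and $\operatorname{dist}(\kappa,\Z)\ge\delta$, for some $\delta>0$. Then
$$
|u(x)|\le C\big(1+\|u\|_{L^\infty(\R^n)}\big)|x-x_0|^\kappa,\quad\forall x\in B_{1/2}(x_0),
$$
with $C=C(n,\gamma,\delta)$. If also $\gamma\kappa\le1-\delta$, then \eqref{main1} holds with $C=C(n,\gamma,\delta)$.
\end{proposition}

\begin{proof}
After a translation and a dilation, $x_0=0$ and $u$ solves \eqref{equation} in $B_1$. Put $M:=\|u\|_{L^\infty(\R^n)}$, and choose a representative with $|u|\le M$ everywhere. In this proof, constants depend only on $n$, $\gamma$ and $\delta$.

\medskip

\textsc{Step 1.} By Theorem \ref{main}, $T:=\sup_{x\ne0}|x|^{-\kappa}|u(x)|$ is finite. Adding dummy variables, we may assume $n\ge3$. Then the fundamental solution of $(-\Delta)^s$ is $\Gamma=c|x|^{2s-n}$, with $c\le C$. Let $w:=\Gamma*(f(u)\chi_{B_1})$, and note that $|f(u(z))|\le T^\gamma|z|^{\kappa-2s}$.

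Expand $x\mapsto\Gamma(x-z)$ at $x=0$ up to degree $\nu$. The term of degree $j$ is bounded by $C|x|^j|z|^{2s-n-j}$, and for $|z|>2|x|$ the remainder is bounded by $C|x|^{\nu+1}|z|^{2s-n-\nu-1}$. Integrating separately over $|z|\le2|x|$ and $|z|>2|x|$, we find a polynomial $P$, of degree at most $\nu$, such that
$$
|w(x)-P(x)|\le C\Big(\frac1s+\frac1{\kappa-\nu}+\frac1{\nu+1-\kappa}\Big)T^\gamma|x|^\kappa.
$$
The function $u+w$ is $s$-harmonic in $B_1$ and bounded in $\R^n$ by $M+CT^\gamma$. Differentiating the Poisson kernel of $B_{3/4}$, we see that its derivatives of order $\nu+1$ are bounded in $B_{1/2}$ by $C(M+T^\gamma)$. So, in $B_{1/2}$, $u$ differs from a polynomial of degree at most $\nu$ by at most $C(M+T^\gamma)|x|^\kappa$. This polynomial is zero, since the origin is a branching point. Hence $T\le C(M+T^\gamma)$, and $T\le C(1+M)$.

\medskip

\textsc{Step 2.} Let $\gamma\kappa\le1-\delta$. By Step 1, we only need to consider small $M$. For $0<\rho\le1$, define
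$$
T_\rho:=\sup_{x\in\R^n}\frac{|u(x)|}{\max\{|x|,\rho\}^\kappa}.
$$
This is a continuous function of $\rho$, and $T_1\le M$. For $\rho\le r\le1/4$, the function $\tilde u:=u\chi_{B_{4r}}$ is bounded by $A:=T_\rho(4r)^\kappa$. In $B_{2r}$, it satisfies
$$
(-\Delta)^s\tilde u+f(u)=\phi,\qquad\phi(x):=c_{n,s}\int_{|z|\ge4r}\frac{u(z)}{|x-z|^{n+2s}}\,dz,
$$
and $|\nabla\phi|\le CT_\rho r^{\gamma\kappa-1}$, because $\kappa-2s=\gamma\kappa\le1-\delta$.

Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ in $B_1$ and $\zeta=1$ outside $B_{3/2}$. Then $\tilde u-3A\zeta(\cdot/r)$ attains its global maximum at some $x_1\in B_{2r}$. At this point, $u(x_1)\ge\sup_{B_r}u$ and $(-\Delta)^s\tilde u(x_1)\ge-CAr^{-2s}$. Therefore,
$$
\sup_{B_r}f(u)\le f(u(x_1))\le\phi(0)+CT_\rho r^{\gamma\kappa}.
$$
In the same way, $\inf_{B_r}f(u)\ge\phi(0)-CT_\rho r^{\gamma\kappa}$. Since $u(0)=0$, it follows that $\sup_{B_r}|u|\le CT_\rho^{1/\gamma}r^\kappa$. We conclude that
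$$
T_\rho\le\max\big\{4^\kappa M,\ CT_\rho^{1/\gamma}\big\},\qquad0<\rho\le1.
$$
As $1/\gamma>1$, there is $c>0$ such that $T_\rho$ never lies in the interval $(4^\kappa M,c)$. If $4^\kappa M<c$, continuity gives $T_\rho\le4^\kappa M$ for all $\rho$, and we let $\rho\to0$.
\end{proof}

\medskip

\end{document}
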